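\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mG}{\mathcal G}
\newcommand{\mJ}{\mathcal J}
\newcommand{\rl}{{\rm l}}
\newcommand{\rr}{{\rm r}}
\newcommand{\aver}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Ind}{Index}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}

\title{Bulk-interface correspondence for first-order systems\\ with sharp interfaces and symbols of variable rank}
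\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The bulk-interface correspondence is known for elliptic Hamiltonians, and for smooth Hamiltonians whose principal symbol has constant rank. It fails in its usual form for shallow water and plasma models when a coefficient jumps.

We compute the interface conductivity of $H=\gamma_1D_x+\gamma_2D_y+V(y)$ for all Hermitian matrices $\gamma_1,\gamma_2$ and all domain walls $V$ with one-sided limits. No ellipticity, rank condition, continuity or slow variation is assumed. The result holds at every energy near which the density of states per unit length of interface is finite, and we determine these energies. The conductivity is the sum of a bulk difference, a Berry flux at infinite wavenumber, and one term for each jump. The last term is a spectral asymmetry of finitely many explicit one-dimensional operators and depends only on the two values of $V$ at the jump.

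We evaluate the formula in closed form for shallow water waves, for the $9\times9$ cold plasma with jumps in both density and magnetic field, and for a system of variable rank.
\end{abstract}

\noindent{\bf Keywords}: interface conductivity, bulk-interface correspondence, non-elliptic systems, spectral asymmetry, Fredholm index, topological waves.

\section{Introduction}\label{sec:intro}

Waves trapped between two insulating media may carry a net current along the interface. This current is quantized, and the bulk-interface correspondence predicts its value from the two media. For rotating fluids \cite{DMV} and cold plasmas \cite{FB25}, the prediction can be wrong when the interface is sharp. Our aim is to find the correct value for every first-order system with constant principal part.

The Hamiltonians act on $L^2(\Rm^2;\Cm^n)$ and have the form
\begin{equation}\label{eq:H}
 H=A(D)+V(y),\qquad A(k)=\xi\gamma_1+\zeta\gamma_2,\qquad k=(\xi,\zeta),\quad D=\tfrac1i\nabla .
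\end{equation}
The Hermitian matrices $\gamma_1,\gamma_2$ are arbitrary. The potential $V$ is a {\em wall}: a Hermitian-valued function that has one-sided limits $V(y\pm0)$ at every point and equals a constant $V_\pm$ for $\pm y\geq L$. Every wall is a uniform limit of {\em step walls}, which are piecewise constant with finitely many jumps. The operator $H$ is self-adjoint on the domain of the Fourier multiplier $A(D)$. We write $H_\pm=A(D)+V_\pm$ for the bulk operators and $H[\xi]=A(\xi,D_y)+V$ for the fibers of $H$.

Let $P(x)$ and $\varphi(\lambda)$ be smooth switch functions: they take values in $[0,1]$ and equal $0$ near $-\infty$ and $1$ near $+\infty$. The interface conductivity is
\[
 \sigma_I=\Tr\, i[H,P]\varphi'(H),
\]
where $\varphi'$ is supported near an energy $\alpha$ in a gap of both bulks. If $q_\pm(k)$ is the spectral projector of $A(k)+V_\pm$ below $\alpha$, we set
\[
 \mC_\pm=\frac i{2\pi}\int_{\Rm^2}\tr\, q_\pm[\partial_\xi q_\pm,\partial_\zeta q_\pm]\,dk .
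\]
When $q_+$ and $q_-$ agree at infinity, $\mC_--\mC_+$ is the bulk-difference invariant of Bal \cite{B19}.

\medskip

The main theorem of \cite{B19} identifies $2\pi\sigma_I$ with this invariant, with a Fedosov-H\"ormander integral, and with a Fredholm index. It assumes that the coefficients are smooth, that the symbol is invertible at infinity with a decay condition in $\zeta$, and that $\sigma_I$ exists and is invariant under semiclassical rescaling. For shallow water, these assumptions are verified there for slowly varying Coriolis parameters $f$. The same paper shows that $f=\sgn y$ gives $2\pi\sigma_I=1$ instead of the predicted $2$.

Elliptic operators, including boundary and transmission conditions, have since been treated in \cite{QB,B26a}; see \cite{KS} for a K-theoretic approach and \cite{GJT} for violations caused by boundary conditions. The closest general result is the recent paper \cite{B26b}. It covers {\em smooth} systems whose principal symbol has {\em constant rank}, allows higher orders and magnetic fields, and adds to the bulk difference a Berry flux at infinite wavenumber, called the cylinder term. Jumps of $V$ in non-elliptic systems have been analyzed model by model. Bal and Yu \cite{BY} found the correction for shallow water. Frazier and Bal \cite{FB26} obtained it for a photonic model by combining asymptotic and numerical calculations.

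\medskip

For the operators \eqref{eq:H}, we remove both the smoothness and the rank condition. For a piecewise $C^1$ wall, Theorem \ref{thm:main} reads
\begin{equation}\label{eq:main}
 2\pi\sigma_I=\mC_--\mC_++\mA+\sum_{\text{jumps }y}\mJ\big(V(y-0),V(y+0)\big),
\end{equation}
and a similar finite formula holds for every wall. Here $\mA$ is the cylinder term, built from the kernel of $A(k)$ in generic directions only. Directions where the rank drops contribute nothing when $V$ is continuous. The term $\mJ$, given in Definition \ref{def:J}, is local to the jump. When the rank drops, it may include contributions from modes of fractional width, such as $|\xi|^{-1/2}$. The only hypothesis is that $\alpha$ lies outside an explicit closed set $\Sigma(H)$. At energies in that set, the density of states per unit length is infinite.

The proof does not use semiclassical calculus. We first approximate $V$ by a step wall. The resolvent of $H[\xi]$ then differs from its frozen-coefficient approximation by an operator of bounded rank, whose trace defines a spectral asymmetry. We compute the derivative in $\xi$ of this asymmetry exactly, and its limits as $\xi\to\pm\infty$ by separating scales. The cylinder term appears at the end as a Riemann sum over small jumps. The asymmetry is a version of the fractional charge of Goldstone and Wilczek \cite{GW}, and its variation is a form of Thouless pumping \cite{Th}, computed as a trace defect in the manner of \cite{Mel}. Spectral asymmetries also motivate \cite{B19}, and our rescaled limits are limit operators in the spirit of \cite{RRS}.

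Section \ref{sec:cond} defines $\Sigma(H)$ and relates $\sigma_I$ to an index. Section \ref{sec:models} constructs the high-frequency models and the jump term. The correspondence is stated and proved in section \ref{sec:BI}. The examples are computed in Appendix \ref{sec:appli}.

\section{Interface conductivity and Fredholm index}\label{sec:cond}

In this section, $H=A(D)+V$ with $V\in L^\infty(\Rm^2)$ Hermitian-valued and possibly dependent on $x$. Let $\chi_j$ be the indicator function of $\{j\leq x<j+1\}$, and let
\[
 K=e^{-|D|^2}e^{-y^2}e^{-|D|^2}\geq0 .
\]

\begin{definition}
$\Sigma(H)$ is the set of $\lambda\in\Rm$ for which there are unit vectors $\psi_l$ in the domain of $H$ with $(H-\lambda)\psi_l\to0$ and $K\psi_l\to0$.
\end{definition}

These are the energies of states that escape to infinity in $(y,\xi,\zeta)$. If $(H-\lambda\pm iK)\psi_l\to0$ with $\|\psi_l\|=1$, taking imaginary parts gives $(K\psi_l,\psi_l)\to0$. Hence $\Sigma(H)=\Rm\cap\Sp(H-iK)$, which is closed. The next proposition adapts arguments from \cite{EG,B19} to this setting. Locality, as in (iii), is also used in \cite{B26b}.

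\begin{proposition}\label{prop:index}
Let $\Delta$ be an open interval disjoint from $\Sigma(H)$ and containing the support of $\varphi'$.
\begin{enumerate}
\item[(i)] For $g\in C_c^\infty(\Delta)$, the operators $\chi_jg(H)$, $Pg(H)(1-P)$ and $[g(H),P]$ are trace-class. In particular, $\sigma_I$ is defined.
\item[(ii)] If $\delta>0$ and $[\alpha-2\delta,\alpha+2\delta]\subset\Delta$, then $F=H-\alpha-i\delta(2P-1)$ is Fredholm on the domain of $H$, and $2\pi\sigma_I=\Ind F$.
\item[(iii)] Let $H'=A(D)+V'$ with $\Delta\cap\Sigma(H')=\emptyset$. If $V-V'\to0$ uniformly as $x\to+\infty$, or as $x\to-\infty$, then $H$ and $H'$ have the same conductivity.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The group $e^{itH}$ propagates with speed at most $\|\gamma_1\|$ in $x$. Writing $g(H)$ and the resolvent as integrals of this group, we get, for $0<|{\rm Im}\,z|\leq1$,
\[
 \|\chi_jg(H)\chi_{j'}\|\leq C_N\aver{j-j'}^{-N},\qquad
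 \|\chi_j(H-z)^{-1}\aver{x-j}^2\|\leq C|{\rm Im}\,z|^{-3}.
\]
Choose an almost analytic extension $\tilde g$ supported in the resolvent set of $H-iK$. The integral of $\bar\partial\tilde g\,(H-iK-z)^{-1}$ vanishes, so the Helffer-Sj\"ostrand formula \cite{DS} gives
\[
 g(H)=\frac{1}{i\pi}\int_\Cm\bar\partial\tilde g(z)\,(H-z)^{-1}K(H-iK-z)^{-1}d^2z .
\]
The operator $\aver{x-j}^{-2}K$ is trace-class with norm independent of $j$. Thus $\sup_j\|\chi_jg(H)\|_1<\infty$. Let $\phi\in C_c^\infty(\Delta)$ equal $1$ on the support of $g$. In each term of $\chi_jg(H)\chi_{j'}=\sum_l\chi_jg(H)\chi_l\phi(H)\chi_{j'}$, we bound the factor whose indices are farther apart in operator norm and the other in trace norm. This gives $\|\chi_jg(H)\chi_{j'}\|_1\leq C_N\aver{j-j'}^{-N}$. Since $i[H,P]=P'\gamma_1$, (i) follows.

(ii) For a bounded operator $u$, set $T(u)=1+P(u-1)$. Then
\begin{equation}\label{eq:mult}
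 T(u_1u_2)-T(u_1)T(u_2)=P(u_1-1)(1-P)(u_2-1).
\end{equation}
Let $U=e^{2\pi i\varphi(H)}=1+g(H)$. By (i), $T(U)$ is Fredholm, and its index depends on neither $P$ nor $\varphi$. When $P$ is a Heaviside function, the index equals $\Tr[U,P]U^*$ \cite{ASS}. By (i) and cyclicity, this trace is the same for smooth $P$.

Write $U^*=\phi(H)U^*+(1-\phi(H))$. The second part contributes nothing to the trace, because $E[g(H),P]E=0$ for the spectral projector $E$ on the complement of the support of $g$. For the first part, Duhamel's formula and cyclicity give
\[
 \Tr[e^{itH},P]\phi(H)U^*=it\Tr[H,P]e^{itH}\phi(H)U^*.
\]
Integrating against the Fourier transform of $g$, we obtain $\Ind T(U)=\Tr[H,P]g'(H)U^*=2\pi\sigma_I$.

Next, write $\frac{\lambda-\alpha-i\delta}{\lambda-\alpha+i\delta}=e^{2\pi i\vartheta(\lambda)}$ with $\vartheta$ increasing from $0$ to $1$. Then $F(H-\alpha+i\delta)^{-1}=T(e^{2\pi i\vartheta(H)})$. Choose $\varphi=\vartheta$ on $[\alpha-2\delta,\alpha+2\delta]$, with $\varphi\leq\vartheta$ to the left of this interval and $\varphi\geq\vartheta$ to its right. Then $u_2=e^{2\pi i(\vartheta-\varphi)(H)}$ satisfies $\|u_2-1\|\leq2/\sqrt5$, so $T(u_2)$ is invertible. By \eqref{eq:mult} with $u_1=U$, we get $\Ind F=\Ind T(U)$.

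(iii) Let $U'=e^{2\pi i\varphi(H')}$ and translate $P$ far to the right. Finite propagation speed and Duhamel's formula give $\|P(U-U')\|<1$. Then $T(UU'^*)$ is invertible, and \eqref{eq:mult} gives $\Ind T(U)=\Ind T(U')$. The case $x\to-\infty$ follows by reflection.
\end{proof}

For walls, the condition $\Delta\cap\Sigma(H)=\emptyset$ is also necessary for a finite density of states.

\begin{lemma}\label{lem:fibers}
Let $V$ be a wall and $\Delta$ an open interval. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta\cap\Sigma(H)=\emptyset$;
\item[(b)] $\chi_0g(H)$ is compact for every $g\in C_c^\infty(\Delta)$;
\item[(c)] for every such $g$, the operators $g(H[\xi])$ are compact and tend to $0$ in norm as $|\xi|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Proposition \ref{prop:index} shows that (a) implies (b). Assume (b). Let $u_l(y)$ be unit vectors, and suppose that either $|\xi_l|\to\infty$, or $\xi_l$ is constant and $u_l\rightharpoonup0$. Let $\phi(x)$ be a unit vector with Fourier transform supported in $[-\delta,\delta]$. The sequence $\psi_l=e^{i\xi_lx}\phi(x)u_l(y)$ tends weakly to $0$ and is tight in $x$, so $g(H)\psi_l\to0$. Since $\xi\mapsto g(H[\xi])$ is Lipschitz, $\limsup\|g(H[\xi_l])u_l\|\leq C\delta$. As $\delta$ is arbitrary, (c) follows.

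Assume (c). The fibers of $K$ are $e^{-2\xi^2}K_0$ with $K_0$ injective. Hence $\|g(H)\delta(K+\delta)^{-1}\|\to0$ as $\delta\to0$. Thus $K\psi_l\to0$ implies $g(H)\psi_l\to0$ for unit vectors $\psi_l$, which gives (a).
\end{proof}

By (c), $\Sigma(H)$ consists of the essential spectra of the fibers and the limit points of their spectra as $|\xi|\to\infty$. It therefore contains $\Sp H_\pm$, and it moves by at most $\|V-\tilde V\|_\infty$ when $V$ is replaced by another wall $\tilde V$. Applying (c) to a function equal to $1$ on the support of $\varphi'$, we see that $\varphi'(H[\xi])$ has bounded rank and vanishes for large $|\xi|$. Integration of the kernel along the diagonal then gives
\begin{equation}\label{eq:fib}
 2\pi\sigma_I=\int_\Rm\Tr\,\gamma_1\varphi'(H[\xi])\,d\xi .
\end{equation}

\section{High-frequency models and jump invariant}\label{sec:models}

In this section, operators act on $L^2(\Rm_y;\Cm^n)$, $D=D_y$, and $\Theta=\one_{y>0}$.

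\subsection{One-dimensional operators with rational symbols}

A {\em symbol} is a pair $(\Pi(u),a(u))$, defined for all but finitely many $u\in\Rm$. Here $\Pi(u)$ is an orthogonal projector, $a(u)$ is Hermitian on its range, and $\rho=(a+i)^{-1}\Pi$ is required to be rational. For bounded Hermitian $V(y)$, let
\[
 h(V)=a(D)+\Pi(D)V\Pi(D)\quad\text{on the range of }\Pi(D).
\]
Functions of $h(V)$ are extended by $0$ to the orthogonal complement. The fiber $H[\xi]$ corresponds to $\Pi=1$ and $\rho=R(\xi,\cdot)$, where $R(k)=(A(k)+i)^{-1}$.

Let $\mG=(h(V)-z)^{-1}$ and $W=V-z-i$. With $\rho=\rho(D)$, the resolvent identity reads $\mG=\rho(1-W\mG)=(1-\mG W)\rho$. For two sets of data it yields
\begin{equation}\label{eq:cont}
 \tilde\mG-\mG=(1-\tilde\mG\tilde W)(\tilde\rho-\rho)(1-W\mG)-\tilde\mG(\tilde V-V)\mG .
\end{equation}
Thus, if $\rho$ and $V$ converge boundedly almost everywhere and $z\notin\Rm$, then $\mG$ and $\mG^*$ converge strongly. So does $g(h(V))$ for $g\in C_c^\infty(\Rm)$.

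For constant $V$, $\mG$ is a Fourier multiplier $G(D)$ with $G(u)$ rational. The matrix version of \eqref{eq:cont} shows that $G(u)$ and $g(a(u)+\Pi(u)V\Pi(u))$ are continuous functions of the matrix $\rho(u)$. The resolvent identity also gives
\begin{equation}\label{eq:comm}
 [\Theta,G]=(1-GW)[\Theta,\rho](1-WG).
\end{equation}

Let $f_1,f_2$ be bounded rational matrix functions. On each half-line, the convolution kernel $\check f_1$ of $f_1(D)$ is a decaying exponential polynomial. Hence $[\Theta,f_1(D)]$ has rank at most $n$ times the number of poles of $f_1$, counted with multiplicity (Kronecker's theorem). Since $\int(\Theta(y)-\Theta(y-t))dy=t$, we have
\begin{equation}\label{eq:trcomm}
 \Tr[\Theta,f_1(D)]f_2(D)=\int_{t\neq0} t\,\tr\check f_1(t)\check f_2(-t)\,dt=\frac i{2\pi}\int_\Rm\tr f_1'f_2\,du .
\end{equation}
For constant $V$ and a matrix $Z$, we define
\begin{equation}\label{eq:beta}
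 \beta(V;Z)=\Tr[\Theta,G]ZG=-\Tr[\Theta,ZG]G=\frac i{4\pi}\int_\Rm\tr Z[G,G']\,du .
\end{equation}
The equalities follow from \eqref{eq:trcomm} and $\int(G^2)'du=0$.

Now let $V$ be a step wall with break points $y_1<\dots<y_N$, $N\geq1$, and values $V_0,\dots,V_N$ on the intervals $I_0,\dots,I_N$. Let $\one_p$ be the indicator function of $I_p$, and let $G_p$ be the multiplier associated with the constant $V_p$. The {\em defect} is
\begin{equation}\label{eq:defect}
 \mD(z)=\mG-\sum_p\one_pG_p=\sum_p[\one_p,G_p](V_p-V)\mG .
\end{equation}
The second form uses $\mG-G_p=G_p(V_p-V)\mG$ and $\one_p(V_p-V)=0$. By \eqref{eq:comm}, the rank of $\mD$ is bounded in terms of $n$, $N$ and the number of poles of $\rho$. The two forms in \eqref{eq:defect} then give
\begin{equation}\label{eq:bound}
 \|\mD(\lambda+i\omega)\|_1\leq C\min(|\omega|^{-1},|\omega|^{-2}).
\end{equation}
The quantities associated with $H[\xi]$ are denoted by $\mD_\xi$ and $\beta_\xi$. Since $R(\xi,\cdot)$ has at most $n$ poles, the rank bound and \eqref{eq:bound} hold for $\mD_\xi$ uniformly in $\xi$.

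\subsection{The models}

A line through the origin of the $k$-plane is {\em exceptional} if the rank of $A(k)$ on it is less than the maximal rank. There are finitely many such lines. Away from them, let $\Pi(k)$ be the orthogonal projector onto $\ker A(k)$. It is a bounded rational function of $\zeta/\xi$, and so extends analytically to all directions.

Each exceptional line is spanned by a vector $e=(1,s_e)$ or by the vertical vector $e=(0,1)$. We set $e'=(0,1)$ in the first case and $e'=(1,0)$ in the second. By Rellich's theorem \cite[II.6]{Kato}, $A(e+se')=\sum_\nu\mu_\nu(s)\pi_\nu(s)$ near $s=0$, with analytic eigenvalues and orthogonal eigenprojectors. Write $\mu_\nu(s)=c_\nu s^{m_\nu}(1+O(s))$ with $c_\nu\neq0$, and set $m_\nu=\infty$ if $\mu_\nu\equiv0$. The {\em orders} of $e$ are the finite values $m\geq1$ taken by the $m_\nu$. For each order, let
\[
 B_{e,m}=\sum_{m_\nu=m}c_\nu\pi_\nu(0),\qquad \Pi_{e,m}=\sum_{m_\nu\geq m}\pi_\nu(0).
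\]

A {\em model} $b$ consists of a symbol for each sign $\epsilon=\pm1$ of $\xi$, a center $\zeta_b$, and a scale $\ell_b$. The models are the following:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 b&\text{projector}&a_b^\epsilon(u)&\zeta_b&\ell_b\\\hline
 \text{principal}&\Pi(\epsilon,u)&0&0&|\xi|\\
 e=(1,s_e),\ \text{order }m\geq1&\Pi_{e,m}&\epsilon^{m-1}u^mB_{e,m}&s_e\xi&|\xi|^{1-1/m}\\
 e=(0,1),\ \text{order }m\geq2&\Pi_{e,m}&\epsilon^mu^{1-m}B_{e,m}&0&|\xi|^{m/(m-1)}
\end{array}
\]
Those with $m=1$ have $\ell_b=1$ and do not depend on $\epsilon$; we call them {\em line models}. The others have $\ell_b\to\infty$ and are called {\em local}. When the rank is constant, only the principal model is present.

We write $\rho_b^\epsilon,h_b^\epsilon,\mD_b^\epsilon,\beta_b^\epsilon$ for the objects of the preceding subsection. The argument $(V_\rl,V_\rr)$ stands for the single step $V_\rl(1-\Theta)+V_\rr\Theta$.

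\begin{definition}[Jump invariant]\label{def:J}
Suppose that $\alpha\notin\Sp h_b^\pm(V_\rl,V_\rr)$ for every local model $b$. We set
\[
 \eta_b^\epsilon=\frac1{2\pi}\int_\Rm\Tr\,\mD_b^\epsilon(V_\rl,V_\rr)(\alpha+i\omega)\,d\omega,\qquad
 \mJ(V_\rl,V_\rr)=\sum_{b\ {\rm local}}(\eta_b^+-\eta_b^-).
\]
\end{definition}

The operators $h_b^\epsilon(V_\rl)$ and $h_b^\epsilon(V_\rr)$ are strong resolvent limits of translates of $h=h_b^\epsilon(V_\rl,V_\rr)$, so their spectra lie in $\Sp h$. The integrand is thus holomorphic in $z$ off $\Sp h$, and the integral converges by \eqref{eq:bound}. The number $\eta_b^\epsilon$ is a renormalized value of $\frac12\Tr\sgn(h-\alpha)$. Shifting the contour shows that it is locally constant in $\alpha$. It decreases by the multiplicity when $\alpha$ increases through a discrete eigenvalue of $h$.

\medskip

Let $\Pi_\infty$ be the orthogonal projector onto $\ker\gamma_2$. By a Schur complement, $R(\xi,\zeta)$ tends to $\rho_\infty(\xi)=(\xi\Pi_\infty\gamma_1\Pi_\infty+i)^{-1}\Pi_\infty$ as $|\zeta|\to\infty$, locally uniformly in $\xi$. Let $X$ be the closure of the set of values of $\rho_\infty$ and of the $\rho_b^\pm$ with $b$ local.

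\begin{lemma}\label{lem:scales}
\begin{enumerate}
\item[(i)] As $\epsilon\xi\to+\infty$, $R(\xi,\zeta_b+\ell_bu)\to\rho_b^\epsilon(u)$ for almost every $u$. The convergence is locally uniform for line models.
\item[(ii)] As $\epsilon\xi\to+\infty$, $R(\xi,\zeta)-\sum_b\rho_b^\epsilon((\zeta-\zeta_b)/\ell_b)$ tends to a constant matrix, uniformly in $\zeta$.
\item[(iii)] If $|k|\to\infty$ and $|\zeta-\zeta_b|\to\infty$ for every line model, then $\dist(R(k),X)\to0$. Moreover, $\rho_b(\infty)\in X$ for every line model.
\end{enumerate}
\end{lemma}

\begin{proof}
For an exceptional $e$, write $k=\tau(e+se')$ and $t_{e,m}(k)=\tau s^m$. Thus $t_{e,m}=\xi^{1-m}(\zeta-s_e\xi)^m$, or $t_{e,m}=\zeta^{1-m}\xi^m$ for vertical $e$. Let $r_{e,m}(t)=\sum_{m_\nu=m}(c_\nu t+i)^{-1}\pi_\nu(0)$, with $r_{e,m}(\infty)=0$. We claim that
\begin{equation}\label{eq:decomp}
 R(k)=-i\Pi(k)+\sum_{e,m}r_{e,m}(t_{e,m}(k))+o(1)\qquad\text{as }|k|\to\infty .
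\end{equation}
It suffices to check this along sequences whose direction converges. If the limit direction is not parallel to $e$, then $|t_{e,m}|\to\infty$. If it is not exceptional, then $R+i\Pi\to0$, and \eqref{eq:decomp} holds. If it is parallel to $e$, then $s\to0$ and $R=\sum_\nu(\tau\mu_\nu(s)+i)^{-1}\pi_\nu(s)$. The terms with $m_\nu=0$ tend to $0$, and those with $m_\nu=\infty$ sum to $-i\Pi(k)$. For the others,
\[
 (\tau\mu_\nu(s)+i)^{-1}-(c_\nu\tau s^{m_\nu}+i)^{-1}=O(s)
\]
uniformly in $\tau$. This proves \eqref{eq:decomp}.

If $s\to0$ and $t_{e,m}$ is bounded, then $t_{e,m'}\to0$ for $m'>m$. Along a subsequence, there are therefore two possibilities. Either $|t_{e,m}|\to\infty$ for all orders, and $R\to-i\Pi(e)$. Or there is a smallest order $m$ for which $t_{e,m}$ has a finite limit $t$, and
\begin{equation}\label{eq:limits}
 R(k)\to(tB_{e,m}+i)^{-1}\Pi_{e,m}=r_{e,m}(t)-i\sum_{m_\nu>m}\pi_\nu(0).
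\end{equation}
For $b=(e,m)$ and $\zeta=\zeta_b+\ell_bu$ with $u\neq0$, we have $s\to0$ and $t_{e,m}B_{e,m}=a_b^\epsilon(u)\neq0$. This proves (i) for these models; local uniformity follows because $R$ is Lipschitz. For the principal model, (i) is immediate from \eqref{eq:decomp}.

Statement (ii) is \eqref{eq:decomp} together with the equality in \eqref{eq:limits}. The only term of \eqref{eq:decomp} that has no model is the vertical one of order $1$, and it tends to $0$ because $t_{e,1}=\xi$.

For (iii), the values of $t_{e,m}$ obtained as $u$ and $\epsilon$ vary are dense in $\Rm$. So all the limits above lie in $X$, except those given by \eqref{eq:limits} for a line model. These require $\zeta-\zeta_b$ to be bounded. Finally, $\rho_b(\infty)$ for a line model is either $-i\Pi(e)$ or the value at $t=0$ of \eqref{eq:limits} for the next order.
\end{proof}

Since the defect has bounded rank, this decomposition of the symbol passes to traces. Define the unitary operators $U_{b,p}\psi(y)=\ell_b^{1/2}e^{i\zeta_by}\psi(\ell_b(y-y_p))$.

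\begin{lemma}\label{lem:split}
Let $V$ be a step wall and $z\notin\Rm$. As $\epsilon\xi\to+\infty$,
\begin{equation}\label{eq:split}
 \mD_\xi=\sum_{b\ {\rm local}}\sum_{p=1}^NU_{b,p}\,\mD_b^\epsilon(V_{p-1},V_p)\,U_{b,p}^*
 +\sum_{b\ {\rm line}}e^{i\zeta_by}\,\mD_b(V)\,e^{-i\zeta_by}+o(1)
\end{equation}
in trace norm. For constant $V$, we also have $\beta_\xi(V;Z)\to\sum_b\beta_b^\epsilon(V;Z)$.
\end{lemma}

\begin{proof}
All ranks are bounded, so convergence in operator norm suffices. Let $\Theta_p=\one_{y>y_p}$, $W_p=V_p-z-i$, $E_p=1-G_pW_p$ and $E_p'=(1-W_pG_p)(V_p-V)\mG$. For any symbol, \eqref{eq:comm} and \eqref{eq:defect} give
\begin{equation}\label{eq:jumps}
 \mD=\sum_{p=1}^N\big(E_p[\Theta_p,\rho]E_p'-E_{p-1}[\Theta_p,\rho]E_{p-1}'\big).
\end{equation}
By Lemma \ref{lem:scales}(ii),
\[
 [\Theta_p,R(\xi,D)]=\sum_bU_{b,p}[\Theta,\rho_b^\epsilon(D)]U_{b,p}^*+o(1),
\]
where the commutators on the right are fixed operators of finite rank. Conjugation by $U_{b,p}$ replaces $R(\xi,u)$ by $R(\xi,\zeta_b+\ell_bu)$ and $V(y)$ by $V(y_p+y/\ell_b)$. The former tends to $\rho_b^\epsilon$ almost everywhere. The latter tends to the single step $(V_{p-1},V_p)$ if $b$ is local, and is a fixed translate of $V$ otherwise. By \eqref{eq:cont}, the conjugates of the factors $E,E'$ and their adjoints converge strongly to those of the model. Their products with a finite-rank operator converge in norm. Comparing with \eqref{eq:jumps} for each model yields \eqref{eq:split}. The same argument applies to $[\Theta,G]ZG$.
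\end{proof}

\begin{proposition}\label{prop:Sigma}
For every wall, $\Sigma(H)$ is the closure of the union of the spectra of:
\begin{enumerate}
\item[(1)] the bulk operators $H_\pm$;
\item[(2)] the compressions of $\xi\gamma_1+V(y\pm0)$ to $\ker\gamma_2$, for $\xi,y\in\Rm$;
\item[(3)] the operators $h_b^\pm(V(y-0),V(y+0))$, for $b$ local and $y\in\Rm$;
\item[(4)] the operators $h_b(V)$, for $b$ a line model.
\end{enumerate}
\end{proposition}

\begin{proof}
Both sets are $1$-Lipschitz functions of $V$ for the Hausdorff distance, so we may assume that $V$ is a step wall. For $g\in C_c^\infty(\Rm)$, write $g^0(h(V))=\sum_p\one_p\,g(h(V_p))$. By the Helffer-Sj\"ostrand formula and \eqref{eq:bound}, $g(h)-g^0(h)$ is compact, and \eqref{eq:split} holds with each defect replaced by the corresponding $g(h)-g^0(h)$.

Suppose that $g$ has the property in Lemma \ref{lem:fibers}(c). Then $g^0(H[\xi])$ is compact. Its strong limits under translations and modulations vanish, so $g$ vanishes on the spectra (1) and (2). The operators $g(h)$, for $h$ in (3) or (4), are strong limits of conjugates of $g(H[\xi])$ as $|\xi|\to\infty$. They vanish as well.

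Conversely, suppose that $g$ vanishes on all four families of spectra. By (1) and (2), $g^0(H[\xi])$ is compact, and hence so is $g(H[\xi])$. By (2), (3) and Lemma \ref{lem:scales}(i),(iii),
\[
 g(A(\xi,\zeta)+V_p)=\sum_{b=(e,1)}g\big(a_b(\zeta-\zeta_b)+\Pi_{e,1}V_p\Pi_{e,1}\big)+o(1)
\]
as $|\xi|\to\infty$, uniformly in $\zeta$, where the sum is over line models. Thus
\[
 g^0(H[\xi])=\sum_{b\ {\rm line}}e^{i\zeta_by}g^0(h_b(V))e^{-i\zeta_by}+o(1).
\]
We add this to the version of \eqref{eq:split} for $g$. The local terms vanish by (3), and the line terms combine into conjugates of $g(h_b(V))=0$. Hence $\|g(H[\xi])\|\to0$.
\end{proof}

For a smooth wall and constant rank, (3) is the flat-band set of \cite{B26b}.

\section{Bulk-interface correspondence}\label{sec:BI}

Fix $\alpha\notin\Sigma(H)$. Let $\Delta$ be the component of $\Rm\setminus\Sigma(H)$ that contains $\alpha$, let $\varphi'$ be supported in $\Delta$, and let $F$ be as in Proposition \ref{prop:index}.

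The integrals $\mC_\pm$ converge absolutely. Indeed, their integrands are bounded combinations of Jacobians of pairs of bounded semialgebraic functions, namely real and imaginary parts of entries of $q_\pm$. Such a pair has a bounded number of nondegenerate preimages of any point, so the area formula applies.

Write $\Pi_\theta=\Pi(\cos\theta,\sin\theta)$. At a continuity point $y$ of $V$, let $q(y,\theta)$ be the spectral projector below $\alpha$ of $\Pi_\theta V(y)\Pi_\theta$ acting on the range of $\Pi_\theta$. This matrix has no eigenvalue in $\Delta$, by Proposition \ref{prop:Sigma}. If $V$ is piecewise $C^1$, we set
\[
 \mA=\frac i{2\pi}\int_{\Rm\setminus\{\rm jumps\}}\int_0^{2\pi}\tr\,q[\partial_yq,\partial_\theta q]\,d\theta\,dy .
\]

\begin{theorem}[Bulk-interface correspondence]\label{thm:main}
Let $\gamma_1,\gamma_2$ be any Hermitian matrices, let $V$ be any wall, and let $\alpha\notin\Sigma(H)$.
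\begin{enumerate}
\item[(i)] Let $V_-=V_0,V_1,\dots,V_N=V_+$ be the successive values of any step wall whose uniform distance to $V$ is less than $\dist(\alpha,\Sigma(H))$. Then
\begin{equation}\label{eq:step}
 2\pi\sigma_I=\Ind F=\mC_--\mC_++\sum_{p=1}^N\mJ(V_{p-1},V_p).
\end{equation}
\item[(ii)] If $V$ is piecewise $C^1$ with jumps at $y_1,\dots,y_N$, then
\[
 2\pi\sigma_I=\Ind F=\mC_--\mC_++\mA+\sum_{p=1}^N\mJ\big(V(y_p-0),V(y_p+0)\big).
\]
\end{enumerate}
\end{theorem}

We use the following standard identity; compare \cite[Appendix C]{B19}. Let $h$ be an invertible Hermitian matrix depending on two parameters, $q$ its negative spectral projector, and $G=(h-i\omega)^{-1}$. Then
\begin{equation}\label{eq:berry}
 \int_\Rm\tr\,\partial_1h\,[G,\partial_2G]\,d\omega=4\pi\tr\,q[\partial_1q,\partial_2q].
\end{equation}
Indeed, in an eigenbasis the integrand is
\[
 \sum_{j,l}\frac{(\partial_1h)_{jl}(\partial_2h)_{lj}-(\partial_2h)_{jl}(\partial_1h)_{lj}}{(h_j-i\omega)^2(h_l-i\omega)} .
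\]
The reciprocal of the denominator integrates to $\pi(\sgn h_l-\sgn h_j)/(h_j-h_l)^2$, and to $0$ if $h_j=h_l$. For $h_j<0<h_l$, the $(j,l)$ and $(l,j)$ entries of $\partial q$ are those of $\partial h/(h_j-h_l)$. This gives \eqref{eq:berry}.

\begin{proposition}\label{prop:step}
Formula \eqref{eq:step} holds when $V$ is itself the step wall.
\end{proposition}

\begin{proof}
{\em Step 1: a conservation law.} Since $\mD_\xi(z)$ is smooth in operator norm and has bounded rank, it is smooth in trace norm for $z\notin\Rm$. From $\partial_\xi\mG=-\mG\gamma_1\mG$ and $\partial_z\mG=\mG^2$, we get
\[
 \partial_\xi\mD_\xi+\gamma_1\partial_z\mD_\xi=[\gamma_1\mG,\mG]-\sum_p\one_p[\gamma_1G_p,G_p].
\]
The trace of the right side is unchanged if $\mG$ is replaced by $\sum_p\one_pG_p$, because the difference has finite rank. With $J_p=\gamma_1G_p$, we have
\[
 \Big(\sum_p\one_pJ_p\Big)\Big(\sum_{p'}\one_{p'}G_{p'}\Big)-\sum_p\one_pJ_pG_p
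 =\sum_{p\neq p'}\one_pJ_p\one_{p'}G_{p'}-\sum_p\one_pJ_p(1-\one_p)G_p,
\]
and each term on the right has finite rank. Subtract the same expression with $J$ and $G$ exchanged, and take traces. The sums over $p\neq p'$ cancel by cyclicity, leaving $-\sum_p\Tr[\one_p,J_p]G_p$. The trace \eqref{eq:trcomm} does not depend on the position of the step, so bounded intervals contribute nothing. By \eqref{eq:beta},
\begin{equation}\label{eq:law}
 \partial_\xi\Tr\mD_\xi+\partial_z\Tr\gamma_1\mD_\xi=\beta_\xi(V_+;\gamma_1)-\beta_\xi(V_-;\gamma_1).
\end{equation}

{\em Step 2: integration.} For any defect, set
\[
 \mD^\varphi(\omega)=\int_\Rm\varphi'(\lambda)\mD(\lambda+i\omega)\,d\lambda,\qquad
 \eta^\varphi=\frac1{2\pi}\int_\Rm\Tr\mD^\varphi(\omega)\,d\omega .
\]
By analyticity, derivatives in $\omega$ can be moved onto $\varphi'$. Hence $\mD^\varphi$ and its first two derivatives are $O(|\omega|^{-1})$ in trace norm. Integrating twice from $\omega=\pm1$ shows that the limits $\mD^\varphi(\pm0)$ exist in trace norm. It also gives, with \eqref{eq:bound},
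\begin{equation}\label{eq:dom}
 \|\mD^\varphi(\omega)\|_1\leq C\aver\omega^{-2},
\end{equation}
uniformly in $\xi$ when $\mD=\mD_\xi$. By Stone's formula,
\[
 \frac1{2\pi i}\big(\mD_\xi^\varphi(+0)-\mD_\xi^\varphi(-0)\big)=\varphi'(H[\xi])-\sum_p\one_p\,\varphi'(A(\xi,D)+V_p).
\]

Let $\Delta'\subset\Delta$ be a compact interval containing the support of $\varphi'$. By Proposition \ref{prop:Sigma} and Lemma \ref{lem:scales}(iii), there is $T$ such that $A(k)+V_p$ has no eigenvalue in $\Delta'$ outside the set
\begin{equation}\label{eq:supp}
 \{|k|<T\}\cup\bigcup_{b\ {\rm line}}\{|\zeta-\zeta_b|<T\}.
\end{equation}
So $f_p(k)=\tr\varphi(A(k)+V_p)$ is integer-valued there, and $\varphi'(A(k)+V_p)$ has compact support in $\zeta$. For $0<p<N$, it follows that
\[
 \Tr\gamma_1\one_p\,\varphi'(A(\xi,D)+V_p)=\frac{|I_p|}{2\pi}\int_\Rm\partial_\xi f_p\,d\zeta .
\]
The terms $p=0$ and $p=N$ vanish because of the bulk gaps.

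We now integrate \eqref{eq:law} against $\varphi'(\lambda)d\lambda\,d\omega\,d\xi/2\pi$ over $\omega\neq0$ and $|\xi|\leq M$. On the right we use \eqref{eq:beta} and \eqref{eq:berry}. Fubini's theorem applies because a rational function $G$ of bounded degree satisfies $\int\|G'\|d\zeta\leq C\sup\|G\|$. Using \eqref{eq:fib}, we obtain, as $M\to\infty$,
\begin{equation}\label{eq:balance}
 2\pi\sigma_I=\mC_--\mC_++\eta^\varphi_M-\eta^\varphi_{-M}+\sum_{0<p<N}\frac{|I_p|}{2\pi}w_p(M)+o(1),
 \qquad w_p(M)=\int_{|\xi|\leq M}\partial_\xi f_p\,dk .
\end{equation}

{\em Step 3: the limit.} By Lemma \ref{lem:split}, \eqref{eq:dom} and dominated convergence, $\eta^\varphi_{\pm M}$ converges to the sum of the corresponding quantities for the models. Each line model gives the same contribution at both ends, so these contributions cancel. For a local model, $\eta^\varphi=\eta_b^\pm$ because $\eta_b^\pm$ is constant on $\Delta$. Therefore
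\[
 \eta^\varphi_M-\eta^\varphi_{-M}\to\sum_p\mJ(V_{p-1},V_p).
\]

It remains to treat $w_p$. The identity $\partial_\xi f=\partial_\zeta(\zeta\partial_\xi f)-\partial_\xi(\zeta\partial_\zeta f)$ and \eqref{eq:supp} give, for large $M$,
\[
 w_p(M)=-\sum_{b=(e,1)}\ \sum_{\epsilon=\pm1}\epsilon\int_{-T}^T(\epsilon s_eM+u)\,\partial_\zeta f_p(\epsilon M,\epsilon s_eM+u)\,du ,
\]
with a sum over line models. By Lemma \ref{lem:scales}(i), the factor $\partial_\zeta f_p=\tr\gamma_2\varphi'(A+V_p)$ converges uniformly to a function of $u$ that does not depend on $\epsilon$. Its integral over $[-T,T]$ is an integer, and is thus independent of $M$ and $\epsilon$ for large $M$. Hence $w_p(M)=c_pM+o(1)$ for some constant $c_p$. All other terms in \eqref{eq:balance} converge, so $\sum_p|I_p|c_p=0$. The sum involving $w_p$ therefore tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
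(i) Along the segment from $V$ to the step wall, $\Sigma$ stays at a positive distance from $\alpha$. For small $\delta$, the operators $F$ form a continuous Fredholm family. So $\sigma_I$ is constant, and Proposition \ref{prop:step} gives \eqref{eq:step}.

(ii) We expand $\mJ$ for a small jump. Let $V_\rl$ be a one-sided limit of $V$ and let $V_\rr=V_\rl+Z$. For a local model and $z=\alpha+i\omega$, \eqref{eq:defect} becomes
\[
 \mD=[\Theta,G_\rl]Z\Theta\mG+[\Theta,G_\rr]Z(1-\Theta)\mG=[\Theta,G_\rl]ZG_\rl+O(|Z|^2\aver\omega^{-3}).
\]
The error is in trace norm. It is uniform in $V_\rl$ by Proposition \ref{prop:Sigma}. Thus
\begin{equation}\label{eq:small}
 \mJ(V_\rl,V_\rl+Z)=\frac1{2\pi}\int_\Rm\sum_{b\ {\rm local}}(\beta_b^+-\beta_b^-)(V_\rl;Z)\,d\omega+O(|Z|^2).
\end{equation}
For any model other than the principal one, the table shows that either $a_b^+=a_b^-$ or both are even in $u$. In the second case, the integrand in \eqref{eq:beta} is odd. In both cases, $\beta_b^+=\beta_b^-$.

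For the principal model, the directions $(1,u)$ and $(-1,u)$ describe two half-circles with opposite orientations. Hence
\[
 (\beta_b^+-\beta_b^-)(V_\rl;Z)=\frac i{4\pi}\int_0^{2\pi}\tr Z[G,\partial_\theta G]\,d\theta,\qquad
 G=(\Pi_\theta V_\rl\Pi_\theta-z)^{-1}\Pi_\theta .
\]
Relative to $\Pi_\theta$, the off-diagonal blocks of $[G,\partial_\theta G]$ are $G^2\Pi_\theta'$ and $-\Pi_\theta'G^2$. They integrate to $0$ in $\omega$. The block on $\ker\Pi_\theta$ vanishes. For the remaining block, we apply \eqref{eq:berry} to $h(t,\theta)=\Pi_\theta(V_\rl+tZ-\alpha)\Pi_\theta+1-\Pi_\theta$. If $q_t$ is its negative projector, we find
\[
 \mJ(V_\rl,V_\rl+Z)=\frac i{2\pi}\int_0^{2\pi}\tr\,q_t[\partial_tq_t,\partial_\theta q_t]\Big|_{t=0}d\theta+O(|Z|^2).
\]
Now apply (i) to step walls that sample $V$ on a fine partition and take the values $V(y_p\pm0)$ next to each jump. The small jumps contribute a Riemann sum that converges to $\mA$.
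\end{proof}

Formula \eqref{eq:step} does not involve the lengths of the intervals. So $V(y)$ and $V(\kappa y)$, $\kappa>0$, have the same conductivity at any energy outside both of their sets $\Sigma$. This holds even if eigenvalues of line models cross that energy at intermediate scales. Invariance under rescaling was a hypothesis in \cite{B19}.

\begin{corollary}[Absence of anomaly]
Let $\alpha\notin\Sigma(H)$. Then $2\pi\sigma_I=\mC_--\mC_+$ in each of the following cases:
\begin{enumerate}
\item[(a)] $V$ is continuous and $\dim\ker A(k)\leq1$ for at least one $k$;
\item[(b)] $V$ is any wall, $\det A\not\equiv0$, non-vertical exceptional lines have only odd orders, and the vertical line has no odd order $m\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (a), we may assume by uniform approximation that $V$ is smooth. By connectedness, $q\equiv0$ or $q\equiv\Pi_\theta$, so $\mA=0$. In case (b), $\Pi=0$ and $a_b^+=a_b^-$ for every model, so $\mJ=0$.
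\end{proof}

\begin{corollary}[Fedosov-H\"ormander formula]
Let $V$ be a $C^1$ wall and $\alpha\notin\Sigma(H)$. Suppose that $\sigma_\alpha=\alpha+i\omega-A(k)-V(y)$ has a bounded inverse on and outside a sphere $S\subset\Rm^4$. With the orientation $d\omega\wedge d\xi\wedge dy\wedge d\zeta>0$,
\[
 2\pi\sigma_I=\frac1{24\pi^2}\int_S\tr(\sigma_\alpha^{-1}d\sigma_\alpha)^{\wedge3}.
\]
\end{corollary}

\begin{proof}
The form is closed, so $S$ may be replaced by the boundary of a large box. We send the faces at constant $\omega$ to infinity, where their contribution vanishes. On a face with coordinates $(\omega,t_1,t_2)$, the form equals $-3i\tr\partial_1h[G,\partial_2G]\,d\omega\wedge dt_1\wedge dt_2$, where $h=A+V-\alpha$. By \eqref{eq:berry}, the right side of the formula is $-\frac i{2\pi}\int\tr Q\,dQ\wedge dQ$. Here $Q$ is the negative projector of $h$, and the integral is over the boundary of a box oriented by $dy\wedge d\xi\wedge d\zeta$.

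We next send the faces at constant $\zeta$ to infinity. They cancel, because $G$ and $\partial_\xi G=-G\gamma_1G$ have the same limits as $\zeta\to\pm\infty$. Finally, let the faces $\xi=\pm M$ go to infinity. The faces at constant $y$ give $\mC_--\mC_+$ in the limit. The faces $\xi=\pm M$ give
\[
 \frac1{2\pi}\iint(\beta_M-\beta_{-M})(V(y);V'(y))\,d\omega\,dy .
\]
The integrand is $O(\aver\omega^{-2})$ uniformly in $M$. By Lemma \ref{lem:split} and the calculation following \eqref{eq:small}, the integral converges to $\mA$. We conclude by Theorem \ref{thm:main}.
\end{proof}

By Proposition \ref{prop:index}(iii), the theorem also gives the conductivity of $H+V_1(x,y)$ for any bounded Hermitian $V_1$ that decays uniformly at one end of the interface, provided that $\alpha$ is also outside $\Sigma(H+V_1)$. When the rank is constant, the wall may vary along the whole interface.

\begin{corollary}[Walls depending on both variables]\label{cor:xy}
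Suppose that $A(k)$ has constant rank for $k\neq0$. Let $x\mapsto V_x=V(x,\cdot)$ be uniformly continuous, with relatively compact range, in the space of walls with given $V_\pm$ and $L$, equipped with the uniform norm. If an open interval $\Delta$ is disjoint from $\Sigma(A(D)+V_x)$ for all $x$, then it is disjoint from $\Sigma(H)$, where $H=A(D)+V$. The conductivity of $H$ in $\Delta$ is that of any of the walls $V_x$.
\end{corollary}

\begin{proof}
Let $\mathfrak A$ be the C$^*$-algebra generated by $R(D)$, the walls, and the bounded uniformly continuous scalar functions $w(x)$. Let $\mathfrak I$ be the set of $Y\in\mathfrak A$ with $\|Y\one_{|D|>r}\|+\|\one_{|D|>r}Y\|\to0$ as $r\to\infty$. Each generator $Y$ satisfies $\|\one_{|D|\leq r_0}Y\one_{|D|>r}\|\to0$ for fixed $r_0$. This follows by approximating $w$ by band-limited functions and walls by step walls. So $\mathfrak I$ is a closed ideal.

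Differentiating $A\Pi=0$ gives $\Pi\gamma_j\Pi=0$. Hence $\partial_jR=-R\gamma_jR\to0$ at infinity, and $[w,R(D)]\in\mathfrak I$, again by band-limited approximation. In an irreducible representation of $\mathfrak A/\mathfrak I$, the functions $w$ therefore act as scalars. Then $V$ has the same image as some wall $V_*$ in the closure of $\{V_x\}$. Since $(H-z)^{-1}=R(1+(V-z-i)R)^{-1}$, the operators $g(H)$ and $g(A(D)+V_*)$ have the same image. For $g\in C_c^\infty(\Delta)$, this image is $0$ by Lemma \ref{lem:fibers}. Thus $g(H)\in\mathfrak I$.

Finite propagation speed and $g(H_\pm)=0$ also give $\|g(H)\one_{|y|>r}\|\to0$. So $g(H)$ is a norm limit of operators $g(H)\phi_1(y)\phi_2(D)$ with $\phi_1,\phi_2$ continuous and compactly supported. As in Lemma \ref{lem:fibers}, this implies $\Delta\cap\Sigma(H)=\emptyset$. The same holds for the potential $V(\min(x,x_0),y)$, which equals $V$ on the left and $V_{x_0}$ on the right. We apply Proposition \ref{prop:index}(iii) twice.
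\end{proof}

\begin{remark}[Material weights]
A variable depth or permittivity leads to $H=M(A(D)+V)M$, where $M(y)$ is a uniformly positive wall. Proposition \ref{prop:index} and Lemma \ref{lem:fibers} hold for such operators, with $M\gamma_1M$ in place of $\gamma_1$. Let $H_t=M^t(A(D)+V-\alpha M^{-2})M^t$ for $0\leq t\leq1$. By Lemma \ref{lem:fibers}, the distances $\dist(0,\Sigma(H_t))$ are all comparable. If they are positive, the operators $M^{-t}F_tM^{-t}$, with $F_t$ built from $H_t$ at energy $0$, form a continuous Fredholm family. So the conductivity of $H$ at $\alpha$ is given by Theorem \ref{thm:main} for the wall $V-\alpha M^{-2}$ at energy $0$.
\end{remark}

\section{Conclusions}

For first-order systems with constant principal part, the interface conductivity of a wall is determined whenever the density of states per unit length is finite. The deviation from the bulk difference is local in $y$ and is given by \eqref{eq:step} or \eqref{eq:main}. A drop in the rank of the principal symbol can enlarge $\Sigma(H)$, but it affects the formula only at jumps.

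The cancellation of the line models uses the linearity of $A(k)$. We have not treated higher orders, magnetic fields, or variable principal parts other than weights; for smooth coefficients and constant rank, these are covered in \cite{B26b}. Unbounded walls and jumps along curves are also outside the scope of this paper.

\appendix

\section{Calculation of jump invariants}\label{sec:appli}

The first two systems have constant rank, so only the principal model appears. We write $\sigma_j$ for the Pauli matrices and $\one_\pm$ for the indicator function of $\{\pm y>0\}$. The map $\phi\mapsto\nabla_\epsilon\phi=(\epsilon\phi,D\phi)$ is an isometry from $H^1(\Rm)$ into $L^2(\Rm;\Cm^2)$, and we have the orthogonal decomposition
\begin{equation}\label{eq:H1}
 H^1(\Rm)=H^1_0(\Rm_-)\oplus\Cm e^{-|y|}\oplus H^1_0(\Rm_+).
\end{equation}
The fields $w_\pm=\one_\pm\nabla_\epsilon e^{-|y|}=\one_\pm(\epsilon,\pm i)e^{-|y|}$ are orthonormal and satisfy $\sigma_2w_\pm=\pm\epsilon w_\pm$. Rotation by $\pi/2$ is the matrix $-i\sigma_2$.

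\medskip\noindent{\bf Shallow water.}
As in \cite{B19}, let
\[
 H=\begin{pmatrix}0&D_x&D_y\\D_x&0&if(y)\\D_y&-if(y)&0\end{pmatrix}.
\]
The potential is $-f\sigma_2$ acting on the velocity. The model acts on the velocity fields $-i\sigma_2\nabla_\epsilon\phi$, and it vanishes when $f$ is constant. For a step, it therefore vanishes on the two outer summands of \eqref{eq:H1}. The middle summand corresponds to $w_+-w_-$, on which the model has eigenvalue $-\epsilon d$, with $d=\frac12(f_\rr-f_\rl)$. Hence $\Tr\mD^\epsilon=(-\epsilon d-z)^{-1}+z^{-1}$, and $\mJ=-\sgn(d)\one_{|d|>|\alpha|}$.

The bulk difference is $\sgn f_+-\sgn f_-$ \cite{B19}. Let $f$ be any wall and $d(y)=\frac12(f(y+0)-f(y-0))$. If $0<|\alpha|<\min|f_\pm|$ and $|\alpha|$ is not one of the numbers $|d(y)|$, then
\[
 2\pi\sigma_I=\sgn f_+-\sgn f_--\sum_{|d(y)|>|\alpha|}\sgn d(y).
\]
This is the formula of Bal and Yu \cite{BY}, here without assumptions on $f'$ or on the number of jumps. By Corollary \ref{cor:xy}, the jump sizes may also vary with $x$.

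\medskip\noindent{\bf Cold plasma.}
The $9\times9$ Hamiltonian of \cite{FB25} acts on $(v,E,B)$ by
\[
 H=\begin{pmatrix}i\Omega(y)\hat e_z\times&-i\omega_p(y)&0\\ i\omega_p(y)&0&-\mathbf k\times\\0&\mathbf k\times&0\end{pmatrix},\qquad \mathbf k=(D_x,D_y,k_z),
\]
with $k_z$ fixed. We allow $\Omega$ and $\omega_p$ to be arbitrary real walls. In $\ker A(k)$, $v$ is free and $E,B$ are parallel to $(\xi,\zeta,0)$. The model vanishes on the components $v_z$ and $B$, which do not contribute to the defect. The rest of the model space is the isometric image of $H^1(\Rm;\Cm^3)$ under
\[
 \iota\phi=(v,E)=(\nabla_\epsilon\phi_1-i\sigma_2\nabla_\epsilon\phi_2,\ \nabla_\epsilon\phi_3).
\]
For constant coefficients, the model acts on $\phi$ by the matrix
\[
 \mathsf m=\begin{pmatrix}0&-i\Omega&-i\omega_p\\i\Omega&0&0\\i\omega_p&0&0\end{pmatrix},
 \quad\text{with eigenvalues }0,\ \pm\omega_h,\qquad\omega_h=\sqrt{\Omega^2+\omega_p^2}.
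\]
For a step, the model acts by $\mathsf m_\rl$ and $\mathsf m_\rr$ on the outer summands of \eqref{eq:H1}. The middle summand is then invariant. It is spanned by $(w_-,0)$, $(w_+,0)$ and $(0,w_-+w_+)/\sqrt2$. On it, the model is unitarily equivalent to $\epsilon\mathsf M$, where
\[
 \mathsf M=\begin{pmatrix}-\Omega_\rl&0&\omega_{p,\rl}/\sqrt2\\0&\Omega_\rr&\omega_{p,\rr}/\sqrt2\\\omega_{p,\rl}/\sqrt2&\omega_{p,\rr}/\sqrt2&0\end{pmatrix}.
\]

The outer summands cancel in the defect. Let $\iota_0c=\iota(ce^{-|y|})$ for $c\in\Cm^3$. Then $\iota_0^*\one_\pm\iota_0=1\pm\epsilon\mathsf S$ with $\mathsf S=\sigma_2\oplus0$, and
\[
 \Tr\mD^\epsilon=\tr(\epsilon\mathsf M-z)^{-1}-\tfrac12\tr(1-\epsilon\mathsf S)(\mathsf m_\rl-z)^{-1}-\tfrac12\tr(1+\epsilon\mathsf S)(\mathsf m_\rr-z)^{-1}.
\]
The eigenvector of $\mathsf m$ for $\omega_h$ is $(\omega_h,i\Omega,i\omega_p)/\sqrt2\omega_h$, and the expectation of $\mathsf S$ in it is $\Omega/\omega_h$. For $\alpha>0$, let $\mathsf a=\Omega/\omega_h$ if $\alpha<\omega_h$, and $\mathsf a=0$ otherwise. Since $\tr\mathsf S=0$, we obtain
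\[
 \mJ=\mathsf a_\rl-\mathsf a_\rr+\sum_{\mu\in\Sp\mathsf M,\ |\mu|>\alpha}\sgn\mu ,
\]
with eigenvalues counted with multiplicity.

Let $\mathsf M(y)$ be built from the one-sided limits at $y$. At a continuity point, its eigenvalues are $0,\pm\omega_h(y)$. By Proposition \ref{prop:Sigma}, $\Sigma(H)$ is the union of the bulk spectra and the closure of $\bigcup_y\pm\Sp\mathsf M(y)$. In \eqref{eq:step}, the terms $\mathsf a$ telescope, and the sum over $\mu$ vanishes for small jumps. Hence, for every $\alpha>0$ outside $\Sigma(H)$,
\[
 2\pi\sigma_I=(\mC_-+\mathsf a_-)-(\mC_++\mathsf a_+)+\sum_{{\rm jumps}\ y}\ \sum_{\mu\in\Sp\mathsf M(y),\ |\mu|>\alpha}\sgn\mu .
\]
This includes jumps with $\omega_{h,\rl}<\alpha<\omega_{h,\rr}$, which cannot be smoothed without putting $\alpha$ in $\Sigma(H)$.

The calculation also applies to the $5\times5$ transverse magnetic block at $k_z=0$. For constant $\omega_p$, $\det(\lambda^2-\mathsf M^2)$ is the polynomial in equation (8) of \cite{FB26}. The double sum above then gives a proof of the jump correction found there, where the opposite sign convention is used for $\Omega$.

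\medskip\noindent{\bf A system of variable rank.}
The models of finite order cannot be omitted from Definition \ref{def:J}. For $0<\mu<\frac12$, let
\[
 H=\begin{pmatrix}D_x&D_y\\D_y&\mu\end{pmatrix}\otimes\sigma_1+\sgn(y)\,1\otimes\sigma_3 .
\]
The bulk symbols are real and their squares are at least $1$. So $(-1,1)$ is a bulk gap and $\mC_\pm=0$. We have $\Pi=0$. The only exceptional line is $\zeta=0$, and it has the single order $m=2$. The corresponding model is
\[
 h^\epsilon=(\mu-\epsilon D^2)\sigma_1+\sgn(y)\sigma_3 .
\]
Its spectrum in $(-1,1)$ is discrete. Let $\lambda=\cos2t$ with $0<t<\frac\pi2$. The decaying solutions of $h^\epsilon\psi=\lambda\psi$ on $y>0$ are spanned by $(\cos t,i\sin t)e^{-\kappa y}$ and its complex conjugate, where $\kappa^2=\epsilon(i\sin2t-\mu)$ and ${\rm Re}\,\kappa>0$.

By symmetry, we may take $\psi(-y)=s\sigma_1\psi(y)$ with $s=\pm1$. The matching conditions are then $\psi_1(0)=s\psi_2(0)$ and $\psi_1'(0)=-s\psi_2'(0)$. They have a nonzero solution exactly when $\kappa e^{2ist}$ is real, that is, when $\kappa^2e^{4ist}>0$. This is equivalent to $\epsilon s\lambda<0$ and $2\lambda^2+2\epsilon\mu|\lambda|=1$. So the spectrum of $h^\epsilon$ in $(-1,1)$ consists of the simple eigenvalues $\pm\lambda_\epsilon$, where
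\[
 \lambda_\epsilon=\tfrac12\big(\sqrt{\mu^2+2}-\epsilon\mu\big).
\]
Since $\sigma_2$ anticommutes with the model and with its frozen versions, $\Tr\mD^\epsilon$ is odd in $z$. Thus $\eta^\epsilon=0$ at $\alpha=0$, and $\eta^\epsilon=-1$ for $\lambda_\epsilon<\alpha<1$. Theorem \ref{thm:main} gives $2\pi\sigma_I=-1$ for $\lambda_+<\alpha<\lambda_-$, and $\sigma_I=0$ for $\alpha$ in $[0,\lambda_+)\cup(\lambda_-,1)$. This anomaly is due entirely to modes of width $|\xi|^{-1/2}$.

\begin{thebibliography}{99}
\bibitem{ASS} J.~Avron, R.~Seiler and B.~Simon, The index of a pair of projections, J. Funct. Anal. 120 (1994), 220--237.
\bibitem{B19} G.~Bal, Topological invariants for interface modes, Comm. Partial Differential Equations 47 (2022); arXiv:1906.08345.
\bibitem{B26a} G.~Bal, A bulk--edge correspondence for two-dimensional self-adjoint boundary and interface problems, arXiv:2610.05616 (2026).
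\bibitem{B26b} G.~Bal, Interface currents of magnetized differential systems: quantization and bulk--interface correspondence, arXiv:2611.29719 (2026).
\bibitem{BY} G.~Bal and J.~Yu, Topological equatorial waves and violation (or not) of the bulk edge correspondence, arXiv:2404.13485 (2024).
\bibitem{DMV} P.~Delplace, J.~B.~Marston and A.~Venaille, Topological origin of equatorial waves, Science 358 (2017), 1075--1077.
\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand, {\em Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.
\bibitem{EG} P.~Elbau and G.~M.~Graf, Equality of bulk and edge Hall conductance revisited, Comm. Math. Phys. 229 (2002), 415--432.
\bibitem{FB25} M.~Frazier and G.~Bal, Topological edge states of continuous Hamiltonians, New J. Phys. 27 (2025), 105001.
\bibitem{FB26} M.~Frazier and G.~Bal, Effects of interface regularity on the bulk-edge correspondence in continuum photonic systems, arXiv:2605.02100 (2026).
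\bibitem{GW} J.~Goldstone and F.~Wilczek, Fractional quantum numbers on solitons, Phys. Rev. Lett. 47 (1981), 986--989.
\bibitem{GJT} G.~M.~Graf, H.~Jud and C.~Tauber, Topology in shallow-water waves: a violation of bulk-edge correspondence, Comm. Math. Phys. 383 (2021), 731--761.
\bibitem{Kato} T.~Kato, {\em Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KS} J.~Kellendonk and T.~Stoiber, The role of self-adjoint extensions in the bulk-edge correspondence, arXiv:2510.01368 (2025).
\bibitem{Mel} R.~B.~Melrose, The eta invariant and families of pseudodifferential operators, Math. Res. Lett. 2 (1995), 541--561.
\bibitem{QB} S.~Quinn and G.~Bal, Approximations of interface topological invariants, arXiv:2112.02686 (2021).
\bibitem{RRS} V.~Rabinovich, S.~Roch and B.~Silbermann, {\em Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, 2004.
\bibitem{Th} D.~J.~Thouless, Quantization of particle transport, Phys. Rev. B 27 (1983), 6083--6087.
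\end{thebibliography}

\end{document}
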